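\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lema}[theo]{Lemma}
\newtheorem*{introtheo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cofib}{cofib}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\adj}{\dashv}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sco}{\mathsf{c}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\iv}[1]{\langle #1\rangle}

\title{Higher adjunctibility via parity and index}
\author{Claude}
\date{Autonomous unpublished manuscript}

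\begin{document}

\begin{abstract}
We determine all implications between the adjunctibility conditions defined by
dexterity trees. The answer depends on two invariants of each required adjoint,
a parity and an index, and it extends the parity theorem of Scheimbauer and
Stempfhuber for dexterity functions. To prove that there are no further
implications, we realize every permitted pattern of adjoints in a higher category
of weighted cospans. As a consequence, trees of height $n$ define exactly
$2^{n-2}(2C_n+C_{n-1}+1)$ different conditions, where $C_n$ is the $n$th Catalan
number. The previous upper bound was doubly exponential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A morphism in a higher category may have a left adjoint, a right adjoint, both,
or neither. Each adjunction supplies a unit and a counit one dimension up, and
the same four possibilities arise for these. Iterating produces many finiteness
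conditions. Some of them govern field theories: by work of Johnson-Freyd and
Scheimbauer \cite{JFS}, and assuming the Cobordism Hypothesis \cite{Lur}, framed
fully extended oplax relative field theories correspond to $n$-times right
adjunctible morphisms between $n$-dualizable objects.

Scheimbauer and Stempfhuber \cite{SS} began a systematic comparison of such
conditions. Their main theorem \cite[Theorem 3.10]{SS} concerns \emph{dexterity
functions}, which prescribe one side for each of $n$ levels. It says that the
resulting condition depends only on the parity of the number of left sides. They
also introduce \emph{dexterity trees}, which prescribe a side for every single
unit and counit. Using the Interchange Lemma they sort the trees of height
$n=1,2,3,\dots$ into
\begin{equation}\label{eq:old}
2,\quad 6,\quad 44,\quad 2064,\quad 4292864,\quad\dots
\end{equation}
classes \cite[Theorem 6.7]{SS}. This is an upper bound for the number of
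conditions. It leaves open whether different classes give different conditions,
and which conditions imply which. We answer both questions for all $n$.

The invariant needed besides parity is an index, which corresponds to the index
of a handle in Morse theory. It is familiar when all adjoints are taken on the
same side. Lurie's exchange principle \cite[Proposition 3.4.21]{Lur} identifies
the counit of the unit with the unit of the counit. Ha\"ioun
\cite[Section 2.2]{Hai} shows that higher mates have the same adjunctibility, and
uses this to reduce dualizability to one iterated (co)unit of each index. In
higher Morita categories, criteria with one condition for each index were proved
by Bustillo Vazquez \cite{BV} for objects, and by Scheimbauer, Steffens and
Stewart \cite{SSS} for objects and $1$-morphisms.

We add two things. The first is that the exchange principle persists, with a
change of sign, when the unit and the counit have adjoints on opposite sides. The
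second, which is the main step, is a construction of examples showing that the
exchange principle and the Interchange Lemma account for \emph{all} implications
between trees.

\section*{Overview of the results}

Let $t$ be a dexterity tree of height $n$. The \emph{sign} of a vertex is $+$ or
$-$ according as the number of labels $L$ on the path from the root to that
vertex, both ends included, is even or odd. The root has \emph{index} $0$. The
index increases by one when we pass from a vertex of sign $+$ to its counit, or
from a vertex of sign $-$ to its unit. Otherwise it stays the same.

Consider triangular arrays $S=(S_{j,i})_{0\le i\le j<n}$ of subsets of
$\{+,-\}$. We call $S$ \emph{closed} if for all $0\le i\le j<n-1$
\begin{equation}\label{eq:closed}
S_{j+1,i}\cap S_{j+1,i+1}\neq\emptyset
\quad\Longrightarrow\quad S_{j,i}=\{+,-\}.
\end{equation}
Let $S(t)$ be the smallest closed array in which $S_{j,i}$ contains the signs of
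all vertices of depth $j$ and index $i$.

\begin{introtheo}[Theorem \ref{thm:main}]
Let $t,t'$ be dexterity trees of height $n$ and let $N\ge k+n$. Then
$t$-adjunctibility implies $t'$-adjunctibility, for all $k$-morphisms in all
$(\infty,N)$-categories, if and only if $S(t')\subseteq S(t)$.
\end{introtheo}

The same criterion handles several hypotheses at once. For dexterity functions it
reduces to the parity theorem.

The proof attaches to a morphism an array, its \emph{profile}, which records the
adjoints that exist in the first $n$ levels. The profile is defined as soon as
the morphism satisfies some tree condition of height $n-1$.

\begin{introtheo}[Theorems \ref{thm:profile} and \ref{thm:realization}]
An array is the profile of a morphism if and only if it is closed and has no
empty entry outside its last row.
\end{introtheo}

Counting the arrays $S(t)$ gives the exact numbers that replace \eqref{eq:old}.

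\begin{introtheo}[Theorem \ref{thm:count}]
Dexterity trees of height $n$ define exactly
\[
2^{n-2}\,(2C_n+C_{n-1}+1),\qquad C_n=\frac1{n+1}\binom{2n}{n},
\]
inequivalent conditions. This sequence begins $2,\ 6,\ 26,\ 136,\ 792$.
\end{introtheo}

\section*{Application to dualizability}

The examples show that the known ways of shortening a proof of adjunctibility are
optimal. Of the $2^n-1$ right adjoints in the definition of $n$-times right
adjunctibility, exactly $n(n+1)/2$ have to be checked
(Corollary \ref{cor:optimal}). The step from $(n-1)$-adjunctibility to
$n$-adjunctibility consists of $2n$ conditions, and these are logically
independent (Corollary \ref{cor:independent}). We also identify the trees that
imply the conditions for lax and oplax relative field theories
(Corollary \ref{cor:tft}).

\section*{Overview of the article}

Section \ref{sec:mates} fixes conventions on adjoints and mates. In
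Section \ref{sec:index} we state the main theorem, prove all the implications,
and reduce the converse to the existence of examples. These are constructed in
Section \ref{sec:cospans}. Section \ref{sec:applications} contains the
applications and Section \ref{sec:count} the enumeration. Two routine lemmas are
proved in Appendix \ref{sec:appendix}.

\section{Higher adjoints and mates}\label{sec:mates}

An $(\infty,N)$-category is a complete $N$-fold Segal space. We also view it as
an $\infty$-category enriched in $(\infty,N-1)$-categories \cite{HauRect}. Since
$N$ may always be increased, we often suppress it and speak of a higher category.
The opposite $\ca C^{\op}$ reverses the $1$-morphisms only. Signs are identified
with $\pm1$.

\subsection{Adjoints in higher categories}

For $k\ge1$, a $k$-morphism is a $1$-morphism of an iterated hom-category. An
adjunction $(l\adj r,u,c)$ of $k$-morphisms, with unit $u\colon\id\to rl$ and
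counit $c\colon lr\to\id$, is an adjunction in the homotopy bicategory of that
hom-category. In proofs we may therefore take $k=1$. An adjoint is unique up to
equivalence, and the unit and counit are unique up to composition with invertible
$(k+1)$-morphisms.

A morphism is \emph{$n$-times right adjunctible} if it has a right adjoint whose
unit and counit are $(n-1)$-times right adjunctible, and likewise for left. It is
\emph{$n$-adjunctible} if it has both adjoints and the four units and counits are
$(n-1)$-adjunctible. For $n=0$ these conditions are empty.

\begin{lema}[Interchange Lemma, {\cite[Remark 3.4.22]{Lur}, \cite[Lemma 3.3]{SS}}]
\label{lem:interchange}
Let $(l\adj r,u,c)$ be an adjunction. If $u$ and $c$ have right adjoints, then
$(r\adj l,c^R,u^R)$ is an adjunction. If they have left adjoints, then
$(r\adj l,c^L,u^L)$ is an adjunction.
\end{lema}

\subsection{Transposes and mates}

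We write $\ca C(X,Y)$ for a hom-category, and $[p,q]$ for the hom-category of
$\ca C(X,Y)$ between two parallel $1$-morphisms. Juxtaposition denotes
composition along objects, and $\circ$ denotes composition along $1$-morphisms.
The following version of the calculus of mates \cite{KS} is proved in
Appendix \ref{sec:appendix}.

\begin{lema}\label{lem:mates}
Let $\ca C$ be a higher category.
\begin{enumerate}
\item An adjunction $(l\adj r,u,c)$ of $1$-morphisms induces equivalences of
higher categories, called \emph{transposition},
\[
[lp,q]\simeq[p,rq],\quad \psi\mapsto r\psi\circ up,
\qquad\quad
[pr,q]\simeq[p,ql],\quad \psi\mapsto \psi l\circ pu .
\]
Their inverses are $\psi\mapsto cq\circ l\psi$ and $\psi\mapsto qc\circ\psi r$.
\item Let $\ca L\subseteq\ca C(X,Y)$ be the full subcategory of $1$-morphisms
having a right adjoint. There is a fully faithful functor
$M\colon\ca L^{\op}\to\ca C(Y,X)$ which sends $p$ to $p^R$, and sends a
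$2$-morphism $\psi\colon p'\to p$ to its mate. The mate is characterized by
\[
M(\psi)p\circ u_p\simeq p'^R\psi\circ u_{p'},
\]
where $u_p$ and $u_{p'}$ are the units.
\end{enumerate}
\end{lema}

In the homotopy bicategory, $M(\psi)$ is the classical mate. Thus it is
invertible if and only if $\psi$ is. With respect to composite adjunctions we
have $M(q\psi)\simeq M(\psi)q^R$ and $M(\psi q)\simeq q^RM(\psi)$.

\subsection{Signed morphisms}

Taking mates exchanges left and right. We keep track of this with a sign.

\begin{defi}
A \emph{signed morphism} is a pair $\bff=(f,\rho)$ of a $k$-morphism and a sign.
For a sign $\sigma$, a \emph{$\sigma$-adjunction} of $\bff$ is an adjunction
$f\adj f^R$ if $\sigma=\rho$, and an adjunction $f^L\adj f$ if $\sigma=-\rho$.
Its \emph{children} are the signed morphisms
\[
(\bff_0,\bff_1)=
\begin{cases}
\big((u,+),(c,+)\big)&\text{if }\sigma=+,\\
\big((c,-),(u,-)\big)&\text{if }\sigma=-,
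\end{cases}
\]
where $u$ is the unit and $c$ the counit. We put $-\bff=(f,-\rho)$.
\end{defi}

The next definition is a signed form of a relation used in
\cite[Section 2.2]{Hai}.

\begin{defi}
Any two signed morphisms, possibly in different higher categories, are
\emph{$0$-similar}. They are \emph{$(m+1)$-similar} if the following holds for
each $\sigma$: one has a $\sigma$-adjunction if and only if the other does, and
for all choices of $\sigma$-adjunctions the corresponding children are
$m$-similar. They are \emph{similar}, written $\approx$, if they are $m$-similar
for all $m$.
\end{defi}

\begin{lema}\label{lem:similar}
Similarity is an equivalence relation with the following properties.
\begin{enumerate}
\item Let $F$ be a fully faithful functor and $f$ a $k$-morphism. If $g$ is
equivalent to a composite of $F(f)$ with invertible $k$-morphisms on either side,
then $(f,\rho)\approx(g,\rho)$.
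\item If $F\colon\ca A^{\op}\to\ca B$ is fully faithful and $f$ is a $1$-morphism
of $\ca A$, then $(f,\rho)\approx(F(f),-\rho)$.
\item If $\bff\approx\mathbf g$, then $-\bff\approx-\mathbf g$.
\end{enumerate}
\end{lema}

This is also proved in Appendix \ref{sec:appendix}.

\begin{lema}\label{lem:side}
If $\bff$ has a $+$-adjunction and a $-$-adjunction, then their corresponding
children are similar.
\end{lema}

\begin{proof}
By Lemma \ref{lem:similar}(3) we may assume $\bff=(f,+)$. Let
$(f\adj f^R,u,c)$ and $(f^L\adj f,u',c')$ be the two adjunctions. Composing them
gives $f^Lf\adj f^Rf$ and $ff^L\adj ff^R$. By the zig-zag identities,
\[
M(c')\simeq f^Rfc'\circ f^Ru'f\circ u\simeq u,
\qquad
M(u')\simeq c\circ fc'f^R\circ u'ff^R\simeq c .
\]
Lemma \ref{lem:similar} gives $(c',-)\approx(u,+)$ and $(u',-)\approx(c,+)$.
\end{proof}

Consequently, if $\bff$ has an adjoint on at least one side, the similarity
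classes of $\bff_0$ and $\bff_1$ are well defined and depend only on the class of
$\bff$. For a word $w$ in $\{0,1\}$ we define $\bff_w$ recursively by
$\bff_\emptyset=\bff$ and $\bff_{we}=(\bff_w)_e$. It is defined if $\bff_{w'}$
has an adjoint for every proper prefix $w'$ of $w$.

\section{Parity and index}\label{sec:index}

\subsection{Dexterity trees and arrays}

\begin{defi}[{\cite[Definition 6.2]{SS}}]
A \emph{dexterity tree} of height $n$ is a function $t$ from the words of length
less than $n$ in two letters $\su,\sco$ to $\{L,R\}$. A morphism is
\emph{$t$-adjunctible} if it has an adjoint on the side $t(\emptyset)$ and, when
$n\ge2$, the unit is $t(\su\,\cdot)$-adjunctible and the counit is
$t(\sco\,\cdot)$-adjunctible. A \emph{dexterity function} is a tree whose labels
depend only on the length of the word.
\end{defi}

The words are the \emph{vertices} of the tree, and those of length $n-1$ are its
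\emph{leaves}. The \emph{sign} $\sigma_t(x)$ of a vertex is $(-1)^e$, where $e$
is the number of prefixes of $x$, including $\emptyset$ and $x$, with label $L$.
Rename the vertices by words in $\{0,1\}$, setting $\phi(\emptyset)=\emptyset$
and
\[
\big(\phi(x\su),\phi(x\sco)\big)=
\begin{cases}
\big(\phi(x)0,\ \phi(x)1\big)&\text{if }\sigma_t(x)=+,\\
\big(\phi(x)1,\ \phi(x)0\big)&\text{if }\sigma_t(x)=-.
\end{cases}
\]
Let $|w|$ be the length of a word $w$ and $\ind(w)$ its number of ones. The
\emph{index} of the vertex $x$ is $\ind(\phi(x))$.

Put $s_t=\sigma_t\circ\phi^{-1}$. One recovers $t$ from $s_t$ level by level, so
$t\mapsto s_t$ is a bijection from trees to functions
$\{0,1\}^{<n}\to\{+,-\}$. Unwinding the definitions with $\bff=(f,+)$ gives
\begin{equation}\label{eq:translate}
f\text{ is $t$-adjunctible}\iff
\text{for all $|w|<n$, $\bff_w$ is defined and has an $s_t(w)$-adjunction.}
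\end{equation}

\begin{defi}
An \emph{array} of height $n$ is a family $S=(S_{j,i})_{0\le i\le j<n}$ of
subsets of $\{+,-\}$. Arrays are ordered by entrywise inclusion. An entry is
\emph{full} if it equals $\{+,-\}$, and the array is \emph{closed} if it
satisfies \eqref{eq:closed}. For trees $t_1,\dots,t_m$ of height $n$, let
$S(t_1,\dots,t_m)$ be the smallest closed array with
$s_{t_\alpha}(w)\in S_{|w|,\ind(w)}$ for all $\alpha$ and $w$.
\end{defi}

To compute this array, enter the signs of the trees and then apply
\eqref{eq:closed} for $j=n-2,\dots,0$ in turn. We can now state the main theorem.

\begin{theo}\label{thm:main}
Let $k,m,n\ge1$ and $N\ge k+n$. For dexterity trees $t_1,\dots,t_m,t$ of height
$n$, the following are equivalent.
\begin{enumerate}
\item In every $(\infty,N)$-category, every $k$-morphism which is
$t_\alpha$-adjunctible for all $\alpha$ is $t$-adjunctible.
\item $S(t)\subseteq S(t_1,\dots,t_m)$.
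\end{enumerate}
In particular, two trees define the same condition if and only if they have the
same array.
\end{theo}

The proof comes at the end of this section. We first give some examples.

\begin{exam}\label{ex:parity}
Let $t$ be a dexterity function which prescribes $L$ at $e$ levels. Every entry
in the last row of $S(t)$ is $\{(-1)^e\}$, so all earlier rows are full. We
recover the parity theorem \cite[Theorem 3.10(1)]{SS}. We also see that neither
parity implies the other, for any $n$. For $n\le3$ this is shown by the examples
listed in \cite[Remark 3.12]{SS}.
\end{exam}

\begin{exam}
Write $d(t_\su,t_\sco)$ for the tree with root label $d$ and subtrees
$t_\su,t_\sco$. The trees
\[
R\big(R(R,R),R(L,R)\big)\qquad\text{and}\qquad R\big(R(R,L),R(R,R)\big)
\]
are distinct normal forms in the sense of \cite[Section 6]{SS}. Both arrays have
last row $\{+\},\{+,-\},\{+\}$ and full earlier rows. So the two conditions are
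equivalent.
\end{exam}

\begin{exam}
In the trees
\[
t=R\big(R(R,L),L(R,L)\big)\qquad\text{and}\qquad t'=R\big(R(R,L),L(L,R)\big)
\]
siblings always have different labels, so the Interchange Lemma applies at no
vertex. Writing $*$ for a full entry, we find
\[
S(t)=\begin{matrix}*\\ *\quad *\\ {+}\quad *\quad {-}\end{matrix}
\qquad\qquad
S(t')=\begin{matrix}{+}\\ {+}\quad {-}\\ {+}\quad {-}\quad {+}\end{matrix}
\]
Thus a $t$-adjunctible morphism is $2$-adjunctible, whereas a $t'$-adjunctible
morphism need not even have a left adjoint.
\end{exam}

\subsection{The Saddle Lemma}

\begin{lema}[Saddle Lemma]\label{lem:saddle}
If each of $\bff$, $\bff_0$ and $\bff_1$ has an adjoint on some side, then
$\bff_{01}\approx\bff_{10}$.
\end{lema}

When $\bff_0$ and $\bff_1$ have adjoints on the same side, this is Lurie's
exchange principle in the form used by Ha\"ioun. We prove that case too, to keep
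the signs in view. The idea is that both morphisms are transposes of a zig-zag
equivalence. Such transposes of a retraction also appear in \cite{JFR}.

Let $a\colon p\to q$ and $b\colon q\to p$ be $1$-morphisms in a higher category.
Whenever the adjoints exist, transposition gives
\[
[a^R,b]\simeq[\id_p,ba],\qquad [b^L,a]\simeq[\id_p,ba],\qquad
[a,b^R]\simeq[ba,\id_p].
\]
We call a $2$-morphism $a^R\to b$, $b^L\to a$ or $a\to b^R$ a \emph{saddle} if
its transpose is invertible. This does not depend on the chosen adjunction data.
We need three properties.
\begin{enumerate}
\item[(a)] Two saddles of the same shape differ by an invertible $2$-morphism.
Indeed, their transposes differ by an automorphism $\zeta$ of $\id_p$, so the
saddles differ by a whiskering of $\zeta$.
\item[(b)] The mate of a saddle $b^L\to a$ is a saddle $a^R\to b$. The formula in
Lemma \ref{lem:mates}(2) says that they have the same transpose.
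\item[(c)] Suppose $a$ and $b$ have right adjoints. Then $\psi\colon a\to b^R$ is
a saddle if and only if its other transpose $\id_p\to a^Rb^R$ is invertible.
Indeed, the two transposes are mates for the composite adjunction
$ba\adj a^Rb^R$.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:saddle}]
Replacing $\bff$ by $-\bff$ interchanges the letters $0$ and $1$ and changes all
signs. By Lemma \ref{lem:similar}(3) we may therefore assume that $\bff$ has a
$+$-adjunction $(l\adj r,u,c)$, where $l\colon X\to Y$ is a $1$-morphism. Then
$\bff_0=(u,+)$ and $\bff_1=(c,+)$. Depending on which adjoints exist,
\begin{align*}
\bff_{01}&\ \text{ is }\ (u\circ u^R\to\id,\,+)
  \ \text{ or }\ (\id\to u\circ u^L,\,-),\\
\bff_{10}&\ \text{ is }\ (\id\to c^R\circ c,\,+)
  \ \text{ or }\ (c^L\circ c\to\id,\,-),
\end{align*}
where the arrows are the respective units and counits. Reversing the
$3$-morphisms of $\ca C$ preserves $l\adj r$, and exchanges left and right
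adjoints of $2$-morphisms. It swaps the two alternatives in each line, so by
Lemma \ref{lem:similar}(2) it preserves both similarity classes. Hence we may
assume that $u$ has a right adjoint. Then $\bff_{01}=(\varepsilon,+)$ for the
counit $\varepsilon\colon u\circ u^R\to\id_{rl}$.

Put
\[
a=lu,\quad b=cl\quad\text{in }\ca C(X,Y),\qquad\qquad
a'=ur,\quad b'=rc\quad\text{in }\ca C(Y,X).
\]
The zig-zag identities say that $b\circ a\simeq\id_l$ and
$b'\circ a'\simeq\id_r$. Adjunctions for $u$ and $c$ whisker to adjunctions for
these four morphisms.

The transposition $[rl,rl]\simeq[lrl,l]$ sends $\varepsilon$ to
\[
b\circ l\varepsilon\colon\ b\circ a\circ a^R\longrightarrow b .
\]
Precomposing with an equivalence $\id_l\to b\circ a$, whiskered by $a^R$, gives
the transpose of that equivalence. This is a saddle $\psi\colon a^R\to b$. By
Lemma \ref{lem:similar}(1),
\begin{equation}\label{eq:first}
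\bff_{01}\approx(\psi,+).
\end{equation}

\emph{Case 1: $c$ has a left adjoint.} Here $\bff_{10}=(\varepsilon',-)$ for the
counit $\varepsilon'\colon c^L\circ c\to\id_{lr}$. The transposition
$[lr,lr]\simeq[l,lrl]$ sends $\varepsilon'$ to
\[
\varepsilon'l\circ a\colon\ b^L\circ b\circ a\longrightarrow a .
\]
As before, it follows that $\bff_{10}\approx(\psi',-)$ for a saddle
$\psi'\colon b^L\to a$. Apply the mate functor of the higher category
$\ca C(X,Y)$. By Lemma \ref{lem:similar} and properties (a) and (b),
\[
(\psi',-)\approx(M\psi',+)\approx(\psi,+).
\]

\emph{Case 2: $c$ has a right adjoint.} Here $\bff_{10}=(\eta',+)$ for the unit
$\eta'\colon\id_{lr}\to c^R\circ c$. The transposition $[lr,lr]\simeq[r,rlr]$
sends $\eta'$ to
\[
r\eta'\circ a'\colon\ a'\longrightarrow b'^R\circ b'\circ a' .
\]
Hence $\bff_{10}\approx(\psi',+)$ for a saddle $\psi'\colon a'\to b'^R$.

By the Interchange Lemma, $(r\adj l,c^R,u^R)$ is an adjunction. Composing it with
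$l\adj r$ gives adjunctions $rl\adj rl$, $lr\adj lr$ and $lrl\adj rlr$. For the
mates in $\ca C$ we compute
\[
M(u)\simeq u^R\circ rcl\circ url\simeq u^R,\qquad
M(c)\simeq lrc\circ lur\circ c^R\simeq c^R .
\]
Therefore $M(a)\simeq u^Rr=a'^R$ and $M(b)\simeq rc^R=b'^R$.

The functor $M$ reverses the $2$-morphisms of $\ca C$, but not the $3$-morphisms.
It thus takes $a\adj a^R$ to an adjunction $M(a^R)\adj M(a)$, unit to unit. In
particular $M(a^R)\simeq a'$. So $M\psi$ is a $3$-morphism $a'\to b'^R$, and its
transpose $\id_r\to a'^R\circ b'^R$ is the image under $M$ of the invertible
transpose of $\psi$. By (c), $M\psi$ is a saddle. Since $M$ induces an
equivalence $[lrl,l]\simeq[r,rlr]$, Lemma \ref{lem:similar}(1) and (a) give
\[
(\psi,+)\approx(M\psi,+)\approx(\psi',+).
\]

In both cases the claim follows from \eqref{eq:first}.
\end{proof}

\subsection{The profile of a morphism}

Let $f$ be a $k$-morphism and $\bff=(f,+)$. Suppose that $\bff_w$ has an adjoint
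whenever $|w|<n-1$. By \eqref{eq:translate}, this means that $n=1$ or that $f$
satisfies some tree condition of height $n-1$. In this case we define the
\emph{profile} $P(f)$ of height $n$ by
\[
P(f)_{j,i}=\{\sigma : \bff_{0^{j-i}1^i}\text{ has a $\sigma$-adjunction}\},
\qquad 0\le i\le j<n .
\]

\begin{theo}\label{thm:profile}
Suppose the profile of height $n$ of $f$ is defined.
\begin{enumerate}
\item For $|w|<n$, the similarity class of $\bff_w$ depends only on $|w|$ and
$\ind(w)$.
\item The array $P(f)$ is closed and has no empty entry outside its last row.
\item For a tree $t$ of height $n$, the morphism $f$ is $t$-adjunctible if and
only if $S(t)\subseteq P(f)$. It is $n$-adjunctible if and only if all entries of
$P(f)$ are full.
\end{enumerate}
\end{theo}

\begin{proof}
Two words of the same length and index are connected by moves
$x01y\leftrightarrow x10y$. If their length is less than $n$, then $\bff_x$,
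$\bff_{x0}$ and $\bff_{x1}$ have adjoints. The Saddle Lemma gives
$\bff_{x01}\approx\bff_{x10}$, and hence $\bff_{x01y}\approx\bff_{x10y}$. This
proves (1).

For (2), let $\tau\in P(f)_{j+1,i}\cap P(f)_{j+1,i+1}$, and let $w$ have length
$j$ and index $i$. Choose an adjunction for $\bff_w$. Its two children carry the
same sign, and by (1) both have a $\tau$-adjunction. So its unit and counit have
adjoints on the same side. By the Interchange Lemma, $\bff_w$ has both adjoints.
The claim about empty entries holds by assumption.

The first claim of (3) follows from \eqref{eq:translate}, (1) and (2). The second
follows from (1) and Lemma \ref{lem:side}.
\end{proof}

The converse to (2) is proved in Section \ref{sec:cospans}.

\begin{theo}\label{thm:realization}
Let $S$ be a closed array of height $n$ with no empty entry outside its last row.
Then $S$ is the profile of a $1$-morphism in an $(\infty,n+1)$-category.
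\end{theo}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (2), and let $f$ be $t_\alpha$-adjunctible for all $\alpha$. Its profile
is defined, is closed, and contains every $S(t_\alpha)$. It therefore contains
$S(t_1,\dots,t_m)$, and hence $S(t)$. So $f$ is $t$-adjunctible.

Assume (1). The array $S(t_1,\dots,t_m)$ has no empty entry, so by
Theorem \ref{thm:realization} it is the profile of a $1$-morphism $f$ in an
$(\infty,n+1)$-category $\ca C$. The suspension of $\ca C$ has two objects, and
$\ca C$ is its only nontrivial hom-category. Suspending $k-1$ times makes $f$ a
$k$-morphism in an $(\infty,k+n)$-category, hence in an $(\infty,N)$-category,
with the same profile. This morphism is $t_\alpha$-adjunctible for all $\alpha$.
By (1) it is $t$-adjunctible, so $S(t)\subseteq P(f)=S(t_1,\dots,t_m)$.
\end{proof}

\section{Adjunctibility in cospan categories}\label{sec:cospans}

In this section we prove Theorem \ref{thm:realization}. We start from iterated
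cospans of chain complexes, where all adjoints exist, and where a unit and its
counit behave like a cancelling pair of handles. We then give cospans integer
weights which obey Morse inequalities. For each unwanted adjunction one weight
prevents the corresponding cancellation.

A \emph{cell of level $j$} will mean a $(j+1)$-morphism. We write $\iv{E}$ for
$1$ if the statement $E$ holds and for $0$ otherwise.

\subsection{Cospans and handles}

For an $\infty$-category $\ca E$ with finite limits, Haugseng
\cite[Theorem 1.1]{HauSpan} constructs an $(\infty,m)$-category
$\mathrm{Span}_m(\ca E)$. It has the objects of $\ca E$, its hom-categories are
$\mathrm{Span}_{m-1}(\ca E_{/A\times B})$, and composition is by pullback. Let
$\ca D$ be the stable $\infty$-category of perfect complexes over $\QQ$, and put
\[
\ca Z=\mathrm{Span}_{n+1}(\ca D^{\op}).
\]
A cell $V\colon W\to W'$ of $\ca Z$ is a cospan in an undercategory of $\ca D$.
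Write $|W|\to|V|\leftarrow|W'|$ for the underlying cospan of complexes, and set
\[
C^+(V)=\cofib(|W|\to|V|),\qquad C^-(V)=\cofib(|W'|\to|V|).
\]
These complexes have two basic properties.
\begin{enumerate}
\item[(Z1)] If $V$ is invertible, then $C^\pm(V)=0$.
\item[(Z2)] If $V''$ is a composite, in any direction, of two cells $V,V'$ of
level $j$, then $C^\sigma(V'')$ is an extension of $C^\sigma(V)$ and
$C^\sigma(V')$, in some order.
\end{enumerate}
Property (Z1) is clear for identities, and follows for invertible cells because
$\ca Z$ is complete. For (Z2), let $A$ be the morphism or object along which we
compose, so that $|V''|=|V|\sqcup_{|A|}|V'|$. If $A$ is the target of $V$ and the
source of $V'$, then the maps $|W|\to|V|\to|V''|$ have cofibres $C^+(V)$ and
$C^+(V')$. The case of $C^-$ is symmetric. If $A$ has lower dimension, then the
source and target of $V''$ are also pushouts over $|A|$, and
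$C^\sigma(V'')\simeq C^\sigma(V)\oplus C^\sigma(V')$.

Define the \emph{Morse numbers}
\[
m_{i,\sigma}(V)=\sum_{l\le i}(-1)^{i-l}\dim H_l\big(C^\sigma(V)\big).
\]
In the situation of (Z2) we have
\begin{equation}\label{eq:morse}
m_{i,\sigma}(V'')\le m_{i,\sigma}(V)+m_{i,\sigma}(V').
\end{equation}
As in the classical strong Morse inequalities, the difference of the two sides is
the rank of the connecting map from degree $i+1$ to degree $i$.

A cell $h$ is a \emph{handle of type $\rho$ and index $l$} if
$C^\rho(h)\simeq\QQ[l]$ and $C^{-\rho}(h)=0$. Here $\QQ[l]$ lies in homological
degree $l$. The Morse numbers of such a handle are
\begin{equation}\label{eq:handle}
m_{i,\sigma}(h)=(-1)^{i-l}\,\iv{\sigma=\rho}\,\iv{l\le i}.
\end{equation}
The reversed cospan $h^*$ is a handle of type $-\rho$ and index $l$.

\begin{lema}\label{lem:handles}
Let $h$ be a handle of level $j<n$, type $\rho$ and index $l$, and let $\sigma$
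be a sign. Then $(h,\rho)$ has a $\sigma$-adjunction in $\ca Z$ with adjoint
$h^*$. The children $h_0,h_1$ of any $\sigma$-adjunction are handles of type
$\sigma$, with indices $l$ and $l+1$. In particular,
\begin{equation}\label{eq:pair}
m_{i,\tau}(h_0)+m_{i,\tau}(h_1)=\iv{(i,\tau)=(l,\sigma)}.
\end{equation}
\end{lema}

\begin{proof}
One leg of $h$ is an equivalence. So there is a map $\varphi\colon A\to B$ in the
relevant undercategory, with cofibre $\QQ[l]$, such that $h\simeq\varphi_\rho$
and $h^*\simeq\varphi_{-\rho}$, where
\[
\varphi_+=(A\xrightarrow{\ \varphi\ }B=B),\qquad
\varphi_-=(B=B\xleftarrow{\ \varphi\ }A).
\]
The composites are $\varphi_-\varphi_+=(A\to B\leftarrow A)$ and
$\varphi_+\varphi_-=(B\to B\sqcup_AB\leftarrow B)$. Let
$\nabla\colon B\sqcup_AB\to B$ be the codiagonal.

Regard $\varphi$ as a map under $A\sqcup A$ and $\nabla$ as a map under
$B\sqcup B$. Each defines two cells of level $j+1$, one of each type. The cells
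of type $+$ given by $\varphi$ and $\nabla$ are the unit and counit of the
standard adjunction $\varphi_+\adj\varphi_-$. Both zig-zags are an inclusion
$B\to B\sqcup_AB$ followed by $\nabla$. Reading these cells backwards gives
$\varphi_-\adj\varphi_+$, with counit given by $\varphi$ and unit given by
$\nabla$, both of type $-$.

The first adjunction is the $+$-adjunction of $(h,\rho)$, and the second is its
$-$-adjunction. In both, $h_0$ comes from $\varphi$ and $h_1$ comes from
$\nabla$. The map $\nabla$ has a section with cofibre $\QQ[l]$, so its own
cofibre is $\QQ[l+1]$. Any other choice of adjunction changes the children by
invertible cells, which does not affect $C^\pm$ by (Z1) and (Z2). Finally,
\eqref{eq:pair} follows from \eqref{eq:handle}.
\end{proof}

\subsection{Weighted cospans}

Fix $S$ as in Theorem \ref{thm:realization}. For $0\le j\le n$ let
\[
\Phi_j=\{(i,\sigma):0\le i<j,\ \sigma\notin S_{j-1,i}\}.
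\]
This lists the cancellations to be prevented at level $j$. Note that
$\Phi_0=\emptyset$.

Let $K$ be the following strict $(n+1)$-category. It has one object. A cell of
level $j$ consists of an arbitrary parallel source and target, together with a
\emph{weight} $v\in\ZZ^{\Phi_j}$. Identities have weight zero, and weights are
added under composition in every direction. Equivalently, $K$ is the product of
the $(j+1)$-fold deloopings of the codiscrete groupoids on the groups
$\ZZ^{\Phi_j}$, for $j<n$, with the $(n+1)$-fold delooping of the group
$\ZZ^{\Phi_n}$.

The nerve of $K$ is a discrete $(n+1)$-fold Segal space, in general not complete.
We work in the product $\ca Z\times K$ of Segal spaces. A cell $V\colon W\to W'$
of level $j$ in this product has Morse numbers, a weight $v(V)$ and, if $j\ge1$,
a weight difference
\[
\partial v(V)=v(W')-v(W)\in\ZZ^{\Phi_{j-1}}.
\]
Both $v$ and $\partial v$ vanish on identities and are additive under all
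compositions.

Let $1\le j\le n$ and $(i,\sigma)\in\Phi_{j-1}$. Then $S_{j-2,i}$ is not full.
Since $S$ is closed, $S_{j-1,i}$ and $S_{j-1,i+1}$ are disjoint. For each sign
$\tau$ we can therefore fix $p_\tau\in\{i,i+1\}$ with $(p_\tau,\tau)\in\Phi_j$.
This is the only place where closedness is used. Let $\kappa=p_+-p_-$ if this is
nonzero, and $\kappa=1$ otherwise. For a cell $V$ of level $j$ put
\[
D_{i,\sigma}(V)=\kappa\Big(\partial v_{i,\sigma}(V)
-\sum_{\tau=\pm}\tau\,(-1)^{p_\tau-i}\,v_{p_\tau,\tau}(V)\Big).
\]

\begin{defi}
All objects of $\ca Z\times K$ are \emph{admissible}. A cell $V$ of level $j$ is
\emph{admissible} if its source and target are admissible and
\begin{align}
v_{i,\sigma}(V)&\ge m_{i,\sigma}(V)&&\text{for all }(i,\sigma)\in\Phi_j,
\label{eq:M}\\
D_{i,\sigma}(V)&\ge0&&\text{for all }(i,\sigma)\in\Phi_{j-1},\text{ if }j\ge1.
\label{eq:P}
\end{align}
\end{defi}

Identities of admissible cells are admissible. So are composites of admissible
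cells, by \eqref{eq:morse} and the additivity of $v$ and $D$. Admissibility
depends only on the path component of a cell. Hence the components of
$\ca Z\times K$ all of whose constituent cells are admissible form an
$(n+1)$-fold Segal space $\ca X$. Let $\ca C_S$ be its completion.

The completion map is fully faithful and essentially surjective in the iterated
sense; see \cite[Section 1]{LurGood} and \cite[Section 3.3]{HauSurvey}.
Adjunctions in $\ca C_S$ can therefore be detected in $\ca X$, using the usual
inductive notion of equivalence. Two parallel cells of level $n$ are equivalent
if they are joined by a path fixing their boundary. Two parallel cells $W,W'$ of
lower level are equivalent if there are cells $W\to W'$ and $W'\to W$ in $\ca X$
whose composites are equivalent to identities. At every level, a path fixing the
boundary gives an equivalence.

The purpose of \eqref{eq:P} is to make the weights survive completion.

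\begin{lema}\label{lem:weights}
Equivalent cells of $\ca X$ have the same weight.
\end{lema}

\begin{proof}
We use descending induction on the level. At level $n$ the claim holds because
the nerve of $K$ is discrete.

Let $V\colon W\to W'$ and $V'\colon W'\to W$ exhibit an equivalence between cells
of level $j<n$. By induction, $v(V)+v(V')=0$. The images of $V$ and $V'$ in
$\ca Z$ are invertible, so their Morse numbers vanish. By \eqref{eq:M}, all
coordinates of $v(V)$ and $v(V')$ are nonnegative. Hence $v(V)=v(V')=0$.

For $(i,\sigma)\in\Phi_j$, condition \eqref{eq:P} now reads
$\kappa\,\partial v_{i,\sigma}(V)\ge0$ and
$\kappa\,\partial v_{i,\sigma}(V')\ge0$. Since $\partial v(V')=-\partial v(V)$
and $\kappa\ne0$, we conclude that $\partial v(V)=0$.
\end{proof}

\subsection{Adjoints of weighted handles}

\begin{defi}
A cell $h$ of level $j$ in $\ca Z\times K$ is a \emph{tight handle} of type
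$\rho$ and index $l$, where $0\le l\le j$, if the following hold.
\begin{enumerate}
\item Its source and target are admissible, and its image in $\ca Z$ is a handle
of type $\rho$ and index $l$.
\item $v_{i,\sigma}(h)=m_{i,\sigma}(h)$ for all $(i,\sigma)\in\Phi_j$.
\item If $j\ge1$, there is $q\in\{l-1,l\}$ with $0\le q<j$ and
$S_{j-1,q}\ne\emptyset$, such that
\[
\partial v_{i,\sigma}(h)=\rho\,(-1)^{i-l}\iv{q\le i}
\qquad\text{for all }(i,\sigma)\in\Phi_{j-1}.
\]
\end{enumerate}
\end{defi}

\begin{lema}\label{lem:tight}
Tight handles are admissible.
\end{lema}

\begin{proof}
Only \eqref{eq:P} needs checking. By \eqref{eq:handle},
\[
D_{i,\sigma}(h)=\kappa\rho\,(-1)^{i-l}\big(\iv{q\le i}-\iv{l\le p_\rho}\big).
\]
If $l\le i$, both brackets are $1$. If $l\ge i+2$, both are $0$. If $l=i+1$, then
$q$ and $p_\rho$ lie in $\{i,i+1\}$, and the brackets differ exactly when
$q=p_\rho$.

Suppose then that $l=i+1$ and $q=p_\rho$. If also $p_{-\rho}=q$, both signs would
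be missing from $S_{j-1,q}$, which is excluded. So
$\{p_\rho,p_{-\rho}\}=\{i,i+1\}$, and the difference of the brackets equals
$p_{-\rho}-p_\rho$. Hence
$D_{i,\sigma}(h)=\kappa\rho\,(p_\rho-p_{-\rho})=\kappa^2=1$.
\end{proof}

\begin{lema}\label{lem:key}
Let $h$ be a tight handle of level $j<n$, type $\rho$ and index $l$. Then
$(h,\rho)$ has a $\sigma$-adjunction in $\ca C_S$ if and only if
$\sigma\in S_{j,l}$. In that case its children can be chosen to be tight handles
of type $\sigma$, with indices $l$ and $l+1$.
\end{lema}

\begin{proof}
Suppose that $\sigma\notin S_{j,l}$, that is, $(l,\sigma)\in\Phi_{j+1}$. Assume
that a $\sigma$-adjunction exists, with children $h_0,h_1$ in $\ca X$. Its image
in $\ca Z$ is a $\sigma$-adjunction. So \eqref{eq:M} and \eqref{eq:pair} give
\[
v_{l,\sigma}(h_0)+v_{l,\sigma}(h_1)\ge1 .
\]
A zig-zag is a composite of whiskerings of $h_0$ and $h_1$, so it has weight
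$v(h_0)+v(h_1)\neq0$. It is also equivalent to an identity. This contradicts
Lemma \ref{lem:weights}.

Now let $\sigma\in S_{j,l}$. Lift $h^*$ to $\ca Z\times K$ by exchanging the
source and target of $h$ and taking its Morse numbers as its weight. This changes
the sign of both $\rho$ and $\partial v$, so $h^*$ is a tight handle with the
same $q$. Lift the children $h_0,h_1$ from Lemma \ref{lem:handles} to cells
between the appropriate identities and composites of $h$ and $h^*$, again taking
their Morse numbers as weights. Their sources and targets are admissible by
Lemma \ref{lem:tight}.

For $(i,\tau)\in\Phi_j$, formula \eqref{eq:handle} gives
\[
v_{i,\tau}(h)+v_{i,\tau}(h^*)=(-1)^{i-l}\iv{l\le i}.
\]
This is $\partial v_{i,\tau}$ of the unit, and its negative is
$\partial v_{i,\tau}$ of the counit. The unit is $h_0$ if $\sigma=+$, and $h_1$
if $\sigma=-$. In either case
\[
\partial v_{i,\tau}(h_e)=\sigma\,(-1)^{i-(l+e)}\iv{l\le i},\qquad e=0,1 .
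\]
Since $S_{j,l}\ne\emptyset$, both children are tight handles with $q=l$. In
particular, they lie in $\ca X$.

It remains to check the zig-zag identities. Since $(l,\sigma)\notin\Phi_{j+1}$,
equation \eqref{eq:pair} gives $v(h_0)+v(h_1)=0$. Both zig-zags are therefore
identities in $K$. In the complete Segal space $\ca Z$ they are joined to
identities by paths. As $\ca X$ is a union of components of $\ca Z\times K$,
these paths lie in $\ca X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realization}]
Let $f$ be the cospan $(0\to\QQ=\QQ)$, viewed as a $1$-morphism of $\ca C_S$. It
is a tight handle of level $0$, type $+$ and index $0$. Put $\bff=(f,+)$.

The entries of $S$ outside the last row are nonempty. By Lemma \ref{lem:key} and
induction on $|w|$, the class $\bff_w$ is defined for all $|w|<n$, and it is
represented by a tight handle of level $|w|$ and index $\ind(w)$, signed by its
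type. Lemma \ref{lem:key} then gives $P(f)=S$.
\end{proof}

\section{Applications to dualizability}\label{sec:applications}

By definition, passing from $(n-1)$-adjunctibility to $n$-adjunctibility requires
$2^{2n-1}$ further adjoints.

\begin{coro}\label{cor:independent}
An $(n-1)$-adjunctible morphism $f$ is $n$-adjunctible if and only if it
satisfies the $2n$ conditions
\[
\sigma\in P(f)_{n-1,i},\qquad 0\le i<n,\quad\sigma=\pm .
\]
For every subset of these conditions, there is an $(n-1)$-adjunctible morphism
which satisfies exactly that subset.
\end{coro}

\begin{proof}
The first claim is Theorem \ref{thm:profile}(3). An array whose first $n-1$ rows
are full is closed, whatever its last row is. So the second claim follows from
Theorem \ref{thm:realization}.
\end{proof}

Let $W$ be a set of words of length less than $n$ in $\su,\sco$ which is closed
under taking prefixes. We say that $f$ is \emph{right adjunctible along $W$} if
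the iterated units and counits of right adjunctions named by the words in $W$ all
have right adjoints. The sufficiency part of the next statement is the reduction
of \cite[Section 2.2]{Hai}; we add its necessity.

\begin{coro}\label{cor:optimal}
Right adjunctibility along $W$ implies $n$-times right adjunctibility in all
higher categories if and only if, for all $0\le i\le j<n$, the set $W$ contains a
word of length $j$ with exactly $i$ letters $\sco$. The smallest such sets have
$n(n+1)/2$ elements, and one of them is $\{\su^a\sco^b:a+b<n\}$.
\end{coro}

\begin{proof}
Suppose $W$ contains such words, and let $f$ be right adjunctible along $W$. If
$f$ is $j$-times right adjunctible for some $j<n$, then its profile of height
$j+1$ is defined. The words of length $j$ in $W$ show that $+\in P(f)_{j,i}$ for
all $i$. So $f$ is $(j+1)$-times right adjunctible, and we conclude by induction.

Suppose instead that $W$ misses the pair $(j,i)$. Let $\ca Z'\subseteq\ca Z$ be
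obtained by discarding the cells of level $j$ with $H_i(C^-)\ne0$, and all higher
cells having one of these as an iterated source or target. By (Z1) and (Z2), this
is a subcategory.

Let $f=(0\to\QQ=\QQ)$. By Lemma \ref{lem:handles}, the iterated (co)unit $h$
named by a word is a handle of type $+$, whose index is the number of letters
$\sco$. If $h$ lies in $\ca Z'$, then so does its right adjunction, unless $h$
has level $j$ and index $i$. In that case $h^*$ is not in $\ca Z'$, and by
uniqueness of adjoints $h$ has no right adjoint there. So in $\ca Z'$ the
morphism $f$ is right adjunctible along $W$, but not $n$-times right
adjunctible.
\end{proof}

Recall from \cite[Theorem 7.6]{JFS} that a $1$-morphism $f\colon X\to Y$ in a
symmetric monoidal higher category is $n$-dualizable in the oplax arrow category
if and only if $X$ and $Y$ are $n$-dualizable and $f$ is $n$-times right
adjunctible. For the lax arrow category one replaces right by left. Under the
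Cobordism Hypothesis these are the conditions for a framed relative field theory.

\begin{coro}\label{cor:tft}
Let $t$ be a dexterity tree of height $n$. Then $t$-adjunctibility implies
$n$-times right adjunctibility if and only if $t$ has a leaf of sign $+$ and
index $i$ for every $0\le i<n$. The two conditions are equivalent if and only if
all leaves have sign $+$. The same holds for $n$-times left adjunctibility, with
the sign $(-1)^n$ in place of $+$.
\end{coro}

\begin{proof}
The last row of $S(t)$ consists exactly of the signs of the leaves. If its
entries have a common sign, then all earlier rows are full. Now apply
Theorem \ref{thm:main} and Example \ref{ex:parity}.
\end{proof}

\begin{rema}
Our non-implications concern arbitrary morphisms in arbitrary higher categories.
Extra hypotheses can give extra implications. For example, Stewart \cite{Ste}
shows that the two parities agree when the source and target are sufficiently
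dualizable. We make no dualizability claim for the source and target of the
examples in Section \ref{sec:cospans}.
\end{rema}

\section{Counting the notions of higher adjunctibility}\label{sec:count}

We call two conditions equivalent if they agree for all morphisms in all higher
categories.

\begin{theo}\label{thm:count}
For $n\ge1$, the number of inequivalent conditions defined by a dexterity tree of
height $n$ is
\[
H_n=2^{n-2}\,(2C_n+C_{n-1}+1).
\]
The number $F_n$ of inequivalent nonempty conjunctions of such conditions is
determined by $F_0=1$ and $F_n+F_{n-1}=2^{n+1}C_n$. For $n\ge1$ it begins
$3,\ 13,\ 67,\ 381$.
\end{theo}

By Theorem \ref{thm:main}, we have to count the arrays that occur. Call an array
\emph{total} if it has no empty entry. The \emph{successors} of the entry
$S_{j,i}$ are $S_{j+1,i}$ and $S_{j+1,i+1}$. The \emph{left border} consists of
the positions with $i=0$, and the \emph{right border} of those with $i=j$.

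\begin{lema}\label{lem:which}
The arrays $S(t_1,\dots,t_m)$ are exactly the total closed arrays. Such an array
is of the form $S(t)$ if and only if each border entry satisfies the following
condition.
\begin{enumerate}
\item[(B)] If the entry is full, then it is not in the last row and its two
successors intersect.
\end{enumerate}
\end{lema}

\begin{proof}
Recall that the sign function $s_t$ can be prescribed freely. A total closed
array $S$ is generated by the two trees whose sign at $w$ is the largest,
respectively the smallest, element of $S_{|w|,\ind(w)}$. Conversely, every
$S(t_1,\dots,t_m)$ is total and closed.

A border position corresponds to a single word. In $S(t)$ it can therefore become
full only through \eqref{eq:closed}, which proves that (B) is necessary.

Every other position corresponds to at least two words. Given $S$ satisfying (B),
choose $t$ whose signs lie in the corresponding entries of $S$ and exhaust the
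entries off the border. Descending induction on the rows gives $S(t)=S$.
\end{proof}

A \emph{run} is a maximal interval in the last row consisting of singletons with
alternating signs. The \emph{shadow} of a position $(j,i)$ is the interval from
$i$ to $i+n-1-j$ in the last row. The positions outside the last row whose shadow
lies in a given run of length $r$ form a triangle of height $r-1$.

\begin{lema}\label{lem:runs}
Fix a last row without empty entries. The total closed arrays with this last row
are obtained by filling the triangle above each run with an arbitrary total
closed array, and making all remaining entries full. Each of these remaining
entries has intersecting successors.
\end{lema}

\begin{proof}
Let $S$ be total and closed, and let $(j,i)$ with $j<n-1$ have its shadow in no
run. We show by descending induction on $j$ that its successors intersect, so
that $S_{j,i}$ is full. For $j=n-2$ this follows from the definition of a run.
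For $j<n-2$, the shadows of the two successors overlap and cover the shadow of
$(j,i)$. One of them therefore lies in no run, and that successor is full.

Conversely, the entries in the bottom row of a triangle have disjoint successors.
So \eqref{eq:closed} imposes no condition beyond closedness of each triangle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
By Lemma \ref{lem:which}, $F_n$ counts the total closed arrays of height $n$, and
$H_n$ counts those satisfying (B) on both borders. Let $G_n$ count those
satisfying (B) on the left border. Put $F_0=G_0=H_0=1$, and let $F,G,H$ be the
generating functions in a variable $z$.

Read the last row from left to right as a sequence of full entries and runs. A
full entry contributes $z$. By Lemma \ref{lem:runs}, a run with prescribed first
sign, together with its triangle, contributes $R=zF$. If a run directly follows
another run, its first sign repeats the preceding sign. Otherwise there are two
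choices. Let $A$ be the generating function for what can follow a run. Then
\[
F=1+zF+2RA,\qquad A=1+zF+RA .
\]
These equations give
\begin{equation}\label{eq:gf}
(1+z)F=2A-1,\qquad A(1-R)=1+R,\qquad F=A(1+R).
\end{equation}
In particular $(1+R)(1+A)=2A$, and so
\[
A-1=R(1+A)=zA(1+R)(1+A)=2zA^2 .
\]
Thus $A=\sum_n2^nC_nz^n$. The first equation of \eqref{eq:gf} now gives the
recursion for $F_n$.

Condition (B) holds on the left border if and only if the last row starts with a
run whose triangle satisfies (B) on its left border. Hence $G=1+2zGA$, and so
$G=A$.

For $H$, the last row must start and end with a run. If it is a single run, its
triangle must satisfy (B) on both borders. Otherwise the first and last runs each
contribute $zG$. Let $A'$ count what can lie between a run and the last run,
including the choice of first sign for the last run. Let $F'$ count the same,
starting after a full entry. Then
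\[
H=1+2zH+2(zG)^2A',\qquad A'=1+zF'+RA',\qquad F'=2+zF'+2RA'.
\]
The last two equations give $(1+z)F'=2A'$, and then
\[
A'\big((1+z)(1-R)-2z\big)=1+z .
\]
By \eqref{eq:gf},
$A\big((1+z)(1-R)-2z\big)=(1+z)(1+R)-2zA=1$. Hence $A'=(1+z)A$. Using
$2zA^3=A^2-A$, we obtain
\[
(1-2z)H=1+z(1+z)(A^2-A).
\]
The coefficient of $z^m$ in $A^2-A$ is $2^m(C_{m+1}-C_m)$. Therefore $H_1=2$ and
\[
\frac{H_n}{2^n}-\frac{H_{n-1}}{2^{n-1}}
=\frac{C_n-C_{n-1}}2+\frac{C_{n-1}-C_{n-2}}4\qquad\text{for }n\ge2 .
\]
Summing gives $H_n/2^n=(2C_n+C_{n-1}+1)/4$.
\end{proof}

\appendix

\section{Proofs of the basic lemmas on mates}\label{sec:appendix}

\begin{proof}[Proof of Lemma \ref{lem:mates}]
(1) Composition in $\ca C$ is a functor of higher categories, so the interchange
equivalence is natural in $\psi$. Hence there are natural equivalences
\[
cq\circ lr\psi\circ lup\ \simeq\ \psi\circ clp\circ lup\ \simeq\ \psi ,
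\]
the second given by a zig-zag identity. The other three composites are treated in
the same way.

(2) Regard the hom-categories of the $(\infty,N)$-category $\ca C$ as enriched in
the $\infty$-category $\ca V$ of $(\infty,N-2)$-categories. Composition, followed
by the functor corepresented by $\id_X$, gives an enriched functor
\[
Q\colon\ca L\times\ca C(Y,X)\longrightarrow\ca V,\qquad Q(p,q)=[\id_X,qp].
\]
By (1), the functor $Q(p,-)$ is corepresented by $p^R$, with universal element
$u_p$. The enriched Yoneda embedding is fully faithful \cite{Hin}, so
$p\mapsto Q(p,-)$ defines a functor $M\colon\ca L^{\op}\to\ca C(Y,X)$. On
hom-categories it is the composite
\[
[p',p]\longrightarrow[\id_X,p'^Rp]\simeq[p^R,p'^R],
\qquad\psi\longmapsto p'^R\psi\circ u_{p'} .
\]
Both maps are transpositions. So $M$ is fully faithful and satisfies the stated
formula.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:similar}]
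Symmetry and transitivity of $m$-similarity follow by induction on $m$.
Reflexivity is a special case of (1).

(1) We prove $m$-similarity by induction on $m$. We may take $k=1$, with
$f\colon X\to Y$ and $g\simeq\beta F(f)\alpha$. Since $F$ is fully faithful and
$\alpha,\beta$ are invertible, $g$ has an adjoint on a given side if and only if
$f$ does. By uniqueness of adjunctions, the children for $g$ are obtained from
those for $f$ by applying the equivalences
\[
p\mapsto\alpha^{-1}F(p)\alpha\ \text{ on }\ca C(X,X),\qquad
p\mapsto\beta F(p)\beta^{-1}\ \text{ on }\ca C(Y,Y),
\]
and composing with invertible $2$-morphisms. So the induction hypothesis applies
to the children.

(2) By (1), it suffices to compare $f$ in $\ca A$ with $f$ in $\ca A^{\op}$. An
adjunction $(l\adj r,u,c)$ in $\ca A$ is the same as an adjunction
$(r\adj l,u,c)$ in $\ca A^{\op}$, and the endomorphism categories of $\ca A$ and
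$\ca A^{\op}$ coincide. Hence the $\sigma$-adjunctions of $(f,\rho)$ in $\ca A$
are those of $(f,-\rho)$ in $\ca A^{\op}$, with the same children.

(3) A $\sigma$-adjunction of $-\bff$ is a $(-\sigma)$-adjunction of $\bff$, and
$(-\bff)_e=-(\bff_{1-e})$. The claim follows by induction on $m$.
\end{proof}

\end{document}
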